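\documentclass[10pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hH}{\widehat{H}}

\title{A direct proof of the finiteness of Tate cohomology groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a reductive group over a non-Archimedean local field $F$, and let
$\sigma$ be an automorphism of $G$ whose order is a prime $\ell$ invertible in
the residue field. Dhar and Nadimpalli proved that Tate cohomology takes finite
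length $\Fl$-representations of $G(F)\rtimes\langle\sigma\rangle$ to finite
length representations of $G^\sigma(F)$. We give a short proof, based on
averaging over pro-$p$ groups and on the Bruhat--Tits fixed point theorem. It
also bounds the length and the depth of the Tate cohomology.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a non-Archimedean local field with residue characteristic $p$, let
$G$ be a reductive group over $F$, and let $\Gamma=\langle\sigma\rangle$, where
$\sigma$ is an $F$-automorphism of $G$ of prime order $\ell\neq p$. All
representations in this note are smooth and have coefficients in $\Fl$. For a
representation $\Pi$ of $G(F)\rtimes\Gamma$, put
${\rm Nr}=1+\sigma+\dots+\sigma^{\ell-1}$. The fixed point group $G^\sigma(F)$
acts on the two Tate cohomology groups
$$\hH^0(\Gamma,\Pi)=\ker(1-\sigma)/{\rm im}({\rm Nr}),\qquad
\hH^1(\Gamma,\Pi)=\ker({\rm Nr})/{\rm im}(1-\sigma).$$
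The following statement belongs to the conjectures of Treumann and Venkatesh on
mod-$\ell$ functoriality \cite[Conjecture 6.3]{TV}. Dhar and Nadimpalli proved
it first in special cases (see \cite[Theorem 3.4.1]{DNa}) and then in general
\cite[Theorem 1.1]{DNb}.

\begin{theorem}\label{main}
With $F$, $G$ and $\Gamma$ as above, let $\Pi$ be a representation of
$G(F)\rtimes\Gamma$ of finite length. Then, for $i\in\{0,1\}$, the
representation $\hH^i(\Gamma,\Pi)$ of $G^\sigma(F)$ has finite length.
\end{theorem}

The proof in \cite{DNb}, the only earlier one known to us, starts from the
finite generation of Tate cohomology, which is obtained in \cite{DNa} from the
Schneider--Stuhler resolutions. It continues with a reduction concerning the
split centre of $G^\sigma$, and with an induction on Levi subgroups that uses
the compatibility of Tate cohomology with Jacquet modules. It also needs the
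noetherian property of $\ell$-modular representations \cite{Dat,DHKM}, a deep
theorem which depends on the work of Fargues and Scholze.

None of these ingredients is used here. From the representation theory of
reductive groups we take only the admissibility of irreducible representations,
and from Bruhat--Tits theory only the basic properties of the building and the
Moy--Prasad subgroups of $G$. We use no structure theory of $G^\sigma$, not even
its reductivity. The proof consists of two observations about
$\cT=\hH^i(\Gamma,\Pi)$. First, $\cT^{K^\sigma}=\hH^i(\Gamma,\Pi^K)$ for every
$\sigma$-stable open pro-$p$ subgroup $K$. Second, for a suitable $K$, every
non-zero subquotient of $\cT$ has a non-zero $K^\sigma$-fixed vector. Hence the
length of $\cT$ is at most $\dim\Pi^K$.

Both observations have precedents. The first comes from the orbit count that
underlies the Brauer homomorphism of \cite{TV}. This count is applied to
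unipotent groups in \cite[Proposition 2.1]{DNb}, and for finite groups it is
part of the description of Glauberman's correspondence by Tate cohomology, due
to Alperin and Dade (see the introduction of \cite{Cot}). The second adapts the
depth-lowering argument behind the minimal $K$-types of Moy and Prasad
\cite{MP1,MP2}. Our addition is that the points at which the depth is lowered
form a convex set, so that one of them is fixed by $\sigma$. This is analogous
to the use of Kempf's optimal destabilizing subgroups \cite{Kem} in invariant
theory.

\section{Proof of Theorem \ref{main}}
By Clifford's theorem, $\Pi$ has finite length over the group $G^0(F)$ of points
of the identity component, which is normal of finite index in
$G(F)\rtimes\Gamma$. We may therefore assume that $G$ is connected (the action
of $\Gamma$ on $G$ need not be faithful in what follows). As a representation of
$G(F)$, the space $\Pi$ is finitely generated, and it is admissible by
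\cite[II.2.8]{Vig}. Fix $i$ and set $\cT=\hH^i(\Gamma,\Pi)$.

For a pro-$p$ group $K$, let $e_K$ be the averaging projector onto the
$K$-fixed vectors of a representation. It exists because $\ell\neq p$, and it
shows that taking $K$-fixed vectors is exact. We will use Sylow's theorem in the
following form.
\begin{enumerate}[label=(S)]
\item\label{syl} If $\tau\in G(F)\sigma$ has order $\ell$ and normalizes an open
pro-$p$ subgroup $K$ of $G(F)$, then every element of order $\ell$ in $K\tau$ is
$K$-conjugate to $\tau$.
\end{enumerate}
Indeed, the Sylow $\ell$-subgroups of the profinite group
$K\rtimes\langle\tau\rangle$ are $K$-conjugate, and each of them meets $K\tau$
in exactly one element.

\begin{proposition}\label{average}
For every $\sigma$-stable open pro-$p$ subgroup $K$ of $G(F)$, the inclusion
$\Pi^K\subset\Pi$ induces an isomorphism
$\hH^i(\Gamma,\Pi^K)\simeq\cT^{K^\sigma}$.
\end{proposition}
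\begin{proof}
The projector $e_K$ commutes with $\sigma$, so $\hH^i(\Gamma,\Pi^K)$ is the
image of $e_K$ acting on $\cT$. It suffices to show that $e_K=e_{K^\sigma}$ on
$\cT$. Any class in $\cT$ comes from $M=\Pi^{K'}$ for some $\sigma$-stable open
normal subgroup $K'$ of $K$. Put $Q=K/K'$. The map $K^\sigma\to Q^\sigma$ is
surjective: if $gK'\in Q^\sigma$, then $g^{-1}\sigma g\in K'\sigma$, so
\ref{syl} gives $k\in K'$ such that $gk$ commutes with $\sigma$. As $\Gamma$
acts freely on $Q\setminus Q^\sigma$, we have $|Q|=|Q^\sigma|\neq0$ in $\Fl$.
Hence, on $M$,
$$|Q|\,(e_K-e_{K^\sigma})=\sum_{q\in Q\setminus Q^\sigma}q
=\sum_{\gamma\in\Gamma}\gamma a\gamma^{-1},$$
where $a$ is the sum of a set of representatives of the $\Gamma$-orbits in
$Q\setminus Q^\sigma$. This operator is the composite of the $\Gamma$-maps
$$M\longrightarrow\Fl[\Gamma]\otimes M\longrightarrow M,\qquad
m\mapsto\sum_\gamma\gamma\otimes a\gamma^{-1}m,\qquad
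\gamma\otimes m\mapsto\gamma m,$$
where $\Gamma$ acts on the first factor of the tensor product. The middle module
is free, so the operator vanishes on Tate cohomology.
\end{proof}

Let $\cB$ be the enlarged Bruhat--Tits building of $G(F)$, with a
$\sigma$-invariant metric $d$. For $x\in\cB$ and $r>0$, let
$G_{x,r}\subset G(F)$ be the Moy--Prasad subgroup, and for $r\geq0$ put
$G_{x,r+}=\bigcup_{s>r}G_{x,s}$. We recall the standard facts that we need. They
hold with no restriction on $G$ or $p$; see \cite[\S2]{Tits}, \cite{MP1,MP2},
\cite[Chapters 4, 7 and 13]{KP} and \cite[\S\S2--3]{BKV}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{b1} The group $G(F)\rtimes\Gamma$ acts continuously, properly and
isometrically on $\cB$, and $G(F)$ acts cocompactly. Any two points lie in an
apartment. Every non-empty closed convex $\sigma$-stable subset of $\cB$ meets
the fixed point set $\cB^\sigma$. (This is the Bruhat--Tits fixed point theorem,
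applied to a complete CAT(0) space \cite[II.2.8]{BH}.)
\item\label{b2} The $G_{x,r}$, for $r>0$, are open pro-$p$ subgroups which
decrease with $r$ and form a neighbourhood basis of $1$. The subgroup $G_{x,r+}$
is normal in $G_{x,r}$ with abelian quotient, and
$gG_{x,r}g^{-1}=G_{gx,r}$ for $g\in G(F)\rtimes\Gamma$. Given $x$ and $r\geq0$,
for all small $\epsilon>0$ we have $G_{x,r+}=G_{x,r+\epsilon}$ and, if $r>0$,
also $G_{x,r}=G_{x,r-\epsilon}$.
\item\label{b3} Each apartment $A$ carries a family of affine functions $\psi$,
with associated subgroups $U_\psi$ of $G(F)$, such that for $x\in A$ the group
$G_{x,r}$ is generated by the $U_\psi$ with $\psi(x)\geq r$, and $G_{x,r+}$ by
those with $\psi(x)>r$. All these functions are $c$-Lipschitz, for a constant
$c$ independent of $A$.
\end{enumerate}
In \ref{b3}, the $\psi$ are the affine roots together with the positive
constants. The constants index the filtration of the minimal Levi subgroup
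attached to $A$.

The first of the next two lemmas is a variant of well-known properties of these
groups; compare \cite[Lemma 3.1]{BS}. The second also follows from the
description of $\cB^\sigma$ by Prasad and Yu \cite{PY}, but we prove it directly.

\begin{lemma}\label{convex}
Let $(x,r)$, $(y,s)$ and $(z,t)$ be points of $\cB\times[0,\infty)$.
\begin{enumerate}
\item If $(z,t)$ is close enough to $(x,r)$, then $G_{x,r+}\subset G_{z,t+}$
and, when $r>0$, also $G_{z,t+}\subset G_{x,r}$.
\item If $(z,t)$ lies on the segment from $(x,r)$ to $(y,s)$, then $G_{z,t+}$ is
generated by its intersections with $G_{x,r+}$ and $G_{y,s+}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $\epsilon$ as in \ref{b2} and suppose that
$|t-r|+c\,d(x,z)<\epsilon$. In an apartment containing $x$ and $z$, the
inequality $\psi(x)\geq r+\epsilon$ implies $\psi(z)>t$, and $\psi(z)>t$ implies
$\psi(x)\geq r-\epsilon$. For (2), take an apartment containing $x$ and $y$.
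Since $\psi$ is affine, $\psi(z)>t$ implies $\psi(x)>r$ or $\psi(y)>s$. In both
cases we conclude by \ref{b3}.
\end{proof}

\begin{lemma}\label{cocompact}
There is a non-empty compact set $C\subset\cB^\sigma$ with
$G^\sigma(F)\,C=\cB^\sigma$.
\end{lemma}
\begin{proof}
Choose a compact set $D$ with $G(F)D=\cB$. By properness, the set $\Omega$ of
elements of order $\ell$ in $G(F)\sigma$ which fix a point of $D$ is compact. An
element of $\Omega$ fixing $y$ normalizes $G_{y,0+}$. So $\Omega$ is covered by
finitely many open sets $K_j\tau_j$, where $\tau_j\in\Omega$ normalizes the open
pro-$p$ group $K_j$. Whenever $\tau_j$ is $G(F)$-conjugate to $\sigma$, write
$\tau_j=g_j^{-1}\sigma g_j$, and let $E$ be the union of the corresponding
cosets $g_jK_j$. The set $C=ED\cap\cB^\sigma$ is compact.

Let $x=gy\in\cB^\sigma$, with $g\in G(F)$ and $y\in D$. Then
$g^{-1}\sigma g\in\Omega$, so by \ref{syl} we have
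$g^{-1}\sigma g=u^{-1}\sigma u$ for some $u\in E$. Thus
$gu^{-1}\in G^\sigma(F)$ and $x=(gu^{-1})(uy)$ with $uy\in C$. Finally, $C$ is
non-empty because $\cB^\sigma$ is.
\end{proof}

A finite set of generators of $\Pi$ is fixed by some $G_{y,\rho+}$ with
$\rho\geq0$. Translating by $G(F)$, we obtain
\begin{equation}\label{span}
\Pi=\sum_{y\in\cB}\Pi^{G_{y,\rho+}}.
\end{equation}
Fix any $\rho\geq 0$ satisfying \eqref{span}. The following proposition is the
main step.

\begin{proposition}\label{lower}
Let $x\in\cB^\sigma$ and $r>\rho$. Let $\chi$ be a $\sigma$-invariant character
of $G_{x,r}$ which is trivial on $G_{x,r+}$ and occurs in $\Pi$. Then
$G_{z,t+}\subset\ker\chi$ for some $z\in\cB^\sigma$ and some $t\in[\rho,r)$.
\end{proposition}
\begin{proof}
By \eqref{span}, there are $y\in\cB$ and $v\in\Pi^{G_{y,\rho+}}$ such that the
$\chi$-isotypic component of $v$ is non-zero. This component is fixed by
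$G_{x,r}\cap G_{y,\rho+}$, so $\chi$ is trivial on that group.

Choose $(z_0,t)$ on the segment from $(x,r)$ to $(y,\rho)$, distinct from
$(x,r)$ but so close to it that $G_{z_0,t+}\subset G_{x,r}$ (Lemma
\ref{convex}(1)). Then $\rho\leq t<r$. By Lemma \ref{convex}(2), the group
$G_{z_0,t+}$ is generated by a subgroup of $G_{x,r+}$ and a subgroup of
$G_{x,r}\cap G_{y,\rho+}$, and both lie in $\ker\chi$. Therefore the set
$$Z=\{z\in\cB: G_{z,t+}\subset\ker\chi\}$$
is non-empty. It is closed by Lemma \ref{convex}(1), convex by Lemma
\ref{convex}(2), and $\sigma$-stable because $\ker\chi$ is. By \ref{b1}, it
meets $\cB^\sigma$.
\end{proof}

We now finish the proof of Theorem \ref{main}. Let $\pi$ be a non-zero
$G^\sigma(F)$-subquotient of $\cT$. We claim that
\begin{equation}\label{claim}
\pi^{G^\sigma_{x,\rho+}}\neq0\quad\text{for some }x\in C.
\end{equation}
Consider the set
$$X=\{(x,r)\in C\times[\rho,\infty):\pi^{G^\sigma_{x,r+}}\neq0\}.$$
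It is non-empty because $\pi$ is smooth, and closed by Lemma \ref{convex}(1). As
$C$ is compact, we can choose $(x,r)\in X$ with $r$ minimal.

Suppose that $r>\rho$. Decompose $\Pi^{G_{x,r+}}=\bigoplus_\chi\Pi_\chi$ into
eigenspaces for the finite abelian $p$-group $G_{x,r}/G_{x,r+}$. The group
$\Gamma$ permutes the summands, and the sum over a free orbit is a free
$\Fl[\Gamma]$-module. Hence Proposition \ref{average} gives
$$\cT^{G^\sigma_{x,r+}}=\bigoplus_{\chi\circ\sigma=\chi}\hH^i(\Gamma,\Pi_\chi),$$
and $G^\sigma_{x,r}$ acts on the summand indexed by $\chi$ through $\chi$. The
non-zero space $\pi^{G^\sigma_{x,r+}}$ is a $G^\sigma_{x,r}$-subquotient of this
sum. So it contains a vector $w\neq0$ on which $G^\sigma_{x,r}$ acts through a
$\sigma$-invariant $\chi$ with $\Pi_\chi\neq0$. By Proposition \ref{lower}, the
vector $w$ is fixed by $G^\sigma_{z,t+}$ for some $z\in\cB^\sigma$ and
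$t\in[\rho,r)$. By Lemma \ref{cocompact}, there is $h\in G^\sigma(F)$ with
$hz\in C$. The vector $hw$ shows that $(hz,t)\in X$, contrary to the minimality
of $r$. This proves \eqref{claim}.

Finally, put
\begin{equation}\label{K}
K=\bigcap_{x\in C}G_{x,\rho+}.
\end{equation}
This is a $\sigma$-stable pro-$p$ group, and it is open by Lemma
\ref{convex}(1) and the compactness of $C$. By \eqref{claim}, every non-zero
subquotient of $\cT$ has a non-zero $K^\sigma$-fixed vector. By exactness, a
strictly increasing chain of subrepresentations of $\cT$ therefore gives a
strictly increasing chain of subspaces of $\cT^{K^\sigma}$. Proposition
\ref{average} and the admissibility of $\Pi$ now give
\begin{equation}\label{bound}
{\rm length}(\cT)\leq\dim\cT^{K^\sigma}=\dim\hH^i(\Gamma,\Pi^K)
\leq\dim\Pi^K<\infty.
\end{equation}
Theorem \ref{main} follows.\qed

\section{Depth and length of Tate cohomology}
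The set $C$ in Lemma \ref{cocompact} does not depend on $\Pi$, so the group
\eqref{K} depends on $\Pi$ only through $\rho$. Thus \eqref{claim} and
\eqref{bound} give the following uniform version of Theorem \ref{main}.

\begin{corollary}\label{uniform}
Assume that $G$ is connected, and let $\rho\geq0$. There is a $\sigma$-stable
open pro-$p$ subgroup $K$ of $G(F)$ with the following properties, for every
finite length representation $\Pi$ of $G(F)\rtimes\Gamma$ satisfying
\eqref{span} and for $i\in\{0,1\}$.
\begin{enumerate}
\item The length of $\hH^i(\Gamma,\Pi)$ is at most $\dim\hH^i(\Gamma,\Pi^K)$.
\item Each irreducible subquotient of $\hH^i(\Gamma,\Pi)$ has a non-zero vector
fixed by $G^\sigma(F)\cap G_{x,\rho+}$, for some $x\in\cB^\sigma$.
\end{enumerate}
\end{corollary}

\begin{remark}\normalfont
If $\Pi$ is irreducible as a representation of $G(F)$, we may take $\rho$ to be
its depth. Part (2) then says that Tate cohomology does not increase depth, when
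depth for $G^\sigma(F)$ is measured by the filtrations induced from $G(F)$.
\end{remark}

\end{document}
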